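\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\PP}{\mathbb{P}^\infty}
\newcommand{\rarr}{\rightarrow}
\newcommand{\ot}{\otimes}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rk}[Def]{Remark}
\newtheorem*{Exl}{Example}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cr}[Def]{Corollary}
\newtheorem{Lm}[Def]{Lemma}
\newtheorem*{BigTh}{Classification of Operations Theorem (COT)}

\begin{document}

\title[Chern classes from Morava K-theories: a short proof]
{A short proof of Sechin's theorem on Chern classes from Morava K-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

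\begin{abstract}
P.~Sechin proved that the operations from algebraic Morava K-theory $K(n)^*$
to $p$-local Chow groups form a power series ring on classes $c_i$ which obey a
Cartan-type formula. We give a short proof. The total Chern class is defined by
one formula, as the exponential of a rescaled Chern character. Its integrality
and the independence of its components modulo $p$ are both read off from the
leading term of the $p$-series.
\end{abstract}

\maketitle

\section*{Introduction}

Chern classes of vector bundles are a system of coordinates on the ring of
operations from K-theory to Chow groups. Every operation on classes of rank zero
is a power series in them in exactly one way, and their values on a sum are given
by the multiplicative formal group law, which is the law of K-theory itself.

The algebraic cobordism of M.~Levine and F.~Morel (\cite{LevMor}) attaches a
cohomology theory to every formal group law. Suitable laws of height $n$ over
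$\Zp$ give the Morava K-theories $K(n)^*$, and one may ask whether these have
Chern classes of their own. V.~Petrov and N.~Semenov found the first $p^n$ such
classes, with values in Chow groups modulo torsion (\cite{PetSem}). The full
answer is due to P.~Sechin (\cite{Sech}): there are operations
$c_i:K(n)^*\rarr CH^i\ot\Zp$ which add according to the formal group law of
$K(n)^*$ and are free generators of the ring of operations. He later extended
this to all $p^n$-typical target theories by reducing to the case of Chow groups
(\cite{Sech2}). As far as we know, the original proof of that case has remained
the only one.

That proof begins with a general theorem of A.~Vishik (\cite{Vish1,Vish2}),
which turns questions about operations into questions about power series. The
algebra that remains is long. For existence, one finds congruences between the
coefficients of the logarithm from Araki's relations, computes the denominators
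of $\log(c_1+c_2+\ldots)$ by multinomial congruences, eliminates unknowns in a
linear system over $\Fp$, and removes the denominators one power of $p$ at a
time. For generation, one computes rational operations through $K_0$ and Adams
operations, and then runs a lexicographic reduction on poly-operations of every
arity.

We also begin with Vishik's theorem. Apart from the basic properties of free
theories it is the only result we quote, and the algebra is replaced by three
short arguments.

First, we put $c_{tot}=\exp_F(\sum\lambda_m ch_m)$ and fix $\lambda_m\in\QQ$ by
asking that one particular coefficient of $c_m$ be equal to $1$. A denominator in
$c_m$ would give a non-zero additive operation modulo $p$ in which this
coefficient is $0$. There is none, because a homomorphism $b(t)$ from the additive
formal group to one of height $n$ satisfies $b(t)^{p^n}=0$.
Second, a relation of least degree between the $c_m$ modulo $p$ has no linear
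term, by the same normalisation and the same height condition, and this forces it
to be a $p$-th power. Third, a direct bound on the dimension of the space of
rational operations shows that there is no room for further operations. No
$p$-adic valuation is computed, and the case $n=1$ needs no separate treatment.

Several ingredients are borrowed. From \cite{Sech} we take the use of the additive
operation $\log_F c_{tot}$, the notion of a gradable operation, and the idea of
testing integrality on additive operations modulo $p$. The content of
Lemma~\ref{key}, including the role of the base $p^n$ digits, and the dimension in
Proposition~\ref{bound} are also found there, with other proofs. The ring $R_A$ of
Section~\ref{sec_add} is defined by the additive form of the main relation of
D.~Ravenel and W.~S.~Wilson, and extracting relations from the $p$-series is their
method for Hopf rings in topology (\cite{RW}, and \cite{Wil} for Morava K-theory).
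Steps 1 and 3 in Proposition~\ref{indep} are standard arguments on Hopf algebras
(cf.\ \cite[\S\S 3--4]{MM}), which we write out. What is new here is the
normalisation, and the way it lets these elementary arguments prove the whole
theorem.

\medskip
{\bf Outline.} Section~\ref{prelim} states Vishik's theorem and describes additive
operations. Section~\ref{sec_rat} bounds the number of rational operations.
The main result, Theorem~\ref{main}, is stated in Section~\ref{sec_main}. The
classes are constructed in Section~\ref{sec_constr}, using a lemma which is proved
in Section~\ref{sec_modp}. In Section~\ref{sec_free} we show that they are free
generators.

\section{Preliminaries}\label{prelim}

Varieties are smooth and quasi-projective over a field of characteristic zero,
$p$ is a prime, and $A$ is one of the rings $\Zp$, $\Fp$, $\QQ$.

\subsection{Free theories}

Let $F$ be a formal group law over $\Zp$, with logarithm $\log_F$ and exponential
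$\exp_F=\log_F^{-1}$ over $\QQ$. Let $K^*=\Omega^*\ot_{\mathbb L}\Zp$ be the
corresponding free theory. We use the following standard facts (\cite{LevMor}).
There is a natural splitting $K^*=\Zp\oplus\tilde K^*$, where $\tilde K^*$ consists
of the classes which vanish on a dense open subset. Further,
$$K^*((\PP)^{\times l})=\Zp[[z_1,\ldots,z_l]],\qquad z_i=c_1^K(\mathcal O(1)_i),$$
and $\tilde K^*((\PP)^{\times l})$ is the ideal $I_l=(z_1,\ldots,z_l)$. Finally,
$CH^m((\PP)^{\times l})\ot A$ consists of the homogeneous polynomials of degree $m$
over $A$ in the classes $t_i=c_1^{CH}(\mathcal O(1)_i)$. We put $I=\bigcup_l I_l$.

\subsection{Operations}\label{sec_op}

An {\bf operation} is a morphism of presheaves of sets, and $[-,-]$ denotes the set
of operations. We need Vishik's theorem only for the target $CH^*\ot A$.

\begin{BigTh}[{Vishik, \cite[Th.~5.1 and 5.2]{Vish2}}]\
\begin{enumerate}[(a)]
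\item Restriction to powers of $\PP$ identifies zero-preserving operations
$K^*\rarr CH^*\ot A$ with families of zero-preserving maps
$K^*((\PP)^{\times l})\rarr (CH^*\ot A)((\PP)^{\times l})$, $l\ge0$, compatible with
pull-backs along permutations of the factors and along partial projections,
diagonals, point embeddings and Segre embeddings.
\item Let $K^*(X)\times K^*(Y)\rarr CH^*(X\times Y)\ot A$ be maps, natural in $X$
and $Y$, which vanish when either argument is zero. If they vanish when $X$ and $Y$
are powers of $\PP$, they vanish for all $X$ and $Y$.
\end{enumerate}
\end{BigTh}

The presheaves $\tilde K^*$ and $CH^m$ are retracts of $K^*$ and $CH^*$, and for
$m\ge1$ an operation to $CH^m\ot A$ preserves zero, since $CH^m$ of a point is zero.
So an operation $\tilde K^*\rarr CH^m\ot A$ is the same as a map $\phi$ from $I$ to
homogeneous polynomials of degree $m$ in $A[t_1,t_2,\ldots]$ which commutes with
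the following substitutions:
\begin{enumerate}
\item[(S1)] renaming variables (not necessarily injectively) and setting variables
to zero, in the same way for the $z_i$ and the $t_i$;
\item[(S2)] $z_i\mapsto F(z_i,z_j)$, $t_i\mapsto t_i+t_j$, where $z_j$ is a new
variable.
\end{enumerate}
This also holds for $m=0$, where both sides consist of constants. By (b), an
operation is additive if it is additive on $I$. By (S1), for $m\ge1$ we have:
\begin{equation}\label{div}
\text{if $x\in I$ is divisible by $z_i$, then $\phi(x)$ is divisible by $t_i$.}
\end{equation}

We call an operation to $CH^m\ot\QQ$ {\bf integral} if its values on $I$ have
coefficients in $\Zp$. By the above, integral operations are the same as operations
to $CH^m\ot\Zp$. In particular, torsion in Chow groups needs no further attention.

\begin{Exl}
For $x\in I$ put $ch(x)=x(\exp_F t_1,\exp_F t_2,\ldots)$. This commutes with (S1)
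and (S2), so its homogeneous components are additive operations
$ch_m:\tilde K^*\rarr CH^m\ot\QQ$, $m\ge1$. They are non-zero, as
$ch_m(z_1\cdots z_m)=t_1\cdots t_m$. If $\exp_F t=\sum e_rt^r$, the coefficients of
$ch_m(x)$ lie in the $\Zp$-span of the finitely many products
$e_{r_1}\cdots e_{r_l}$ with $\sum r_j=m$. Hence any rational polynomial in the
$ch_m$ becomes integral after multiplication by a power of $p$.
\end{Exl}

\subsection{Additive operations}\label{sec_add}

For an operation $\phi$ and positive integers $r_1,\ldots,r_l$ write
$\phi[r_1,\ldots,r_l]$ for the coefficient of $t_1^{r_1}\cdots t_l^{r_l}$ in
$\phi(z_1\cdots z_l)$. By (S1) it is symmetric in the $r_j$.

Let $b(t)=\sum_{r\ge1}b_rt^r$, where $b_r$ is a variable of degree $r$. Let $R_A$
be the graded ring obtained from $A[b_1,b_2,\ldots]$ by equating coefficients in
\begin{equation}\label{hom}
b(t_1+t_2)=F(b(t_1),b(t_2)).
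\end{equation}

\begin{Prop}\label{form}
Let $\phi:\tilde K^*\rarr CH^m\ot A$ be additive, $m\ge1$. Then
$\hat\phi(b_{r_1}\cdots b_{r_l})=\phi[r_1,\ldots,r_l]$, $\hat\phi(1)=0$ defines a
linear form $\hat\phi:R_A\rarr A$. It is zero outside degree $m$, and it
determines $\phi$.
\end{Prop}
\begin{proof}
Define $\hat\phi$ first on $A[b_1,b_2,\ldots]$, and apply it to series in the $t_i$
coefficientwise. We claim that
\begin{equation}\label{eq_form}
\phi(x)=\hat\phi\bigl(x(b(t_1),b(t_2),\ldots)\bigr)\quad\text{for all }x\in I.
\end{equation}
For $x=z_1\cdots z_l$ this is the definition together with (\ref{div}), and by
renaming it holds for all monomials. Both sides vanish on multiples of
$z_1\cdots z_{m+1}$, being of degree $m$ and divisible by $t_1\cdots t_{m+1}$. By
renaming, they vanish on multiples of any monomial of degree $m+1$. Every $x$ is
a polynomial plus finitely many such multiples, and both sides are additive, hence
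$\Zp$-linear. This proves (\ref{eq_form}).

Now apply (S2), with $z_1\mapsto F(z_1,z_2)$, to $z_1z_3\cdots z_l$. By
(\ref{eq_form}) we get
$$\hat\phi\Bigl(\bigl(b(t_1+t_2)-F(b(t_1),b(t_2))\bigr)\,b(t_3)\cdots b(t_l)\Bigr)=0
\quad\text{for all } l\ge2.$$
This says that $\hat\phi$ vanishes on the ideal which defines $R_A$.
\end{proof}

\begin{Lm}\label{gen}
The algebra $R_\QQ$ is generated by $b_1$. The algebra $R_{\Fp}$ is generated by
the $b_{p^j}$, $j\ge0$.
\end{Lm}
\begin{proof}
For $0<i<r$ the coefficient of $t_1^it_2^{r-i}$ in (\ref{hom}) expresses
$\binom ri b_r$ as a polynomial in $b_1,\ldots,b_{r-1}$. These binomial coefficients
are non-zero, and one of them is prime to $p$ unless $r$ is a power of $p$.
\end{proof}

The degree $m$ part of $R_\QQ$ is therefore spanned by $b_1^m$, which gives the
following.

\begin{Cr}\label{add_rat}
An additive operation $\phi:\tilde K^*\rarr CH^m\ot\QQ$, $m\ge1$, is determined by
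the coefficient of $t_1\cdots t_m$ in $\phi(z_1\cdots z_m)$. In particular, it is
a multiple of $ch_m$.
\end{Cr}

\section{Operations to Chow groups with rational coefficients}\label{sec_rat}

\begin{Prop}\label{bound}
The dimension of $[\tilde K^*,CH^m\ot\QQ]$ is at most the number of partitions
of $m$.
\end{Prop}
\begin{proof}
For a partition $\pi=(m_1,m_2,\ldots)$ of $m$ put
$$x_\pi=z_1\cdots z_{m_1}+z_{m_1+1}\cdots z_{m_1+m_2}+\ldots\ \in I_m.$$
The coefficient of $t_1\cdots t_m$ in $\phi(x_\pi)$ is linear in $\phi$ and does not
depend on the order of the parts. It suffices to show that for $\phi\neq0$ it is
non-zero for some $\pi$. We use induction on $m$. For $m=0$ the operation is
constant and the empty partition works. Let $m\ge1$.

For $x,y\in I$ written in disjoint sets of variables, let $\phi_j(x,y)$ be the part
of $\phi(x+y)$ which has degree $j$ in the $t$-variables belonging to $y$. As
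$\phi_m(x,y)=\phi(y)$, there is a least $i\ge1$ for which $\phi_i$ is not
identically zero. We claim that
$$\phi_i(x,y+y')=\phi_i(x,y)+\phi_i(x,y').$$
By (S1) we may assume that $x,y,y'$ have pairwise disjoint variables. Since
$\phi_j(x+y,y')=0$ for $0<j<i$, each term of $\phi_i(x,y+y')$ has degree $0$ or $i$
in the variables of $y'$. So it is free of the variables of $y'$ or of those of
$y$. Setting these variables to zero shows that the terms of the first kind make up
$\phi_i(x,y)$, and those of the second kind $\phi_i(x,y')$.

Fix $x$ with $\phi_i(x,-)\neq0$ and expand $\phi_i(x,y)$ in monomials in the
$t$-variables of $x$. Each coefficient, as a function of $y$, commutes with (S1) and
(S2) in the remaining variables. So it is an additive operation to $CH^i\ot\QQ$, and
one of these operations is non-zero. By Corollary~\ref{add_rat}, the rule
$$\phi'(x)=\text{the coefficient of $t'_1\cdots t'_i$ in }\phi(x+z'_1\cdots z'_i),$$
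where the $z'_j$ are new variables, has a non-zero value at our $x$. This rule
commutes with (S1) and (S2), so $\phi'$ is a non-zero operation to
$CH^{m-i}\ot\QQ$. Take a partition of $m-i$ which works for $\phi'$ and add the
part $i$ to it.
\end{proof}

\section{Operations on Morava K-theories}\label{sec_mor}

Fix $n\ge1$ and put $q=p^n$.

\subsection{Definition and grading}\label{sec_def}

\begin{Def}[\cite{Sech}]
The free theory of a formal group law $F$ over $\Zp$ is an {\bf $n$-th Morava
K-theory}, written $K(n)^*$, if only the powers $x^{q^i}$ occur in $\log_F x$ and
the reduction of $F$ modulo $p$ has height $n$.
\end{Def}

Let $\zeta$ be a primitive $(q-1)$-th root of unity. The series $\log_F$ commutes
with multiplication by $\zeta$, hence so does its inverse. We will use only the
following two properties of $F$.
\begin{enumerate}
\item[(F1)] All exponents occurring in $\exp_F x$ are congruent to $1$ modulo $q-1$.
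\item[(F2)] Modulo $p$, the $p$-series is $[p](x)=ax^q+\text{higher terms}$, with
$a\in\Fp^\times$.
\end{enumerate}

By (F1) we have $F(\zeta x,\zeta y)=\zeta F(x,y)$, so the map
$\mathbb L\rarr\Zp$ is zero in degrees not divisible by $q-1$. Thus the grading of
$\Omega^*$ induces a $\ZZ/(q-1)$-grading on $K(n)^*$ and on $\tilde K(n)^*$, in which
the $z_i$ have degree $1$.

\subsection{Chern classes: the main theorem}\label{sec_main}

\begin{Th}[Sechin, \cite{Sech}]\label{main}
For every $n$-th Morava K-theory there are operations $c_i:K(n)^*\rarr CH^i\ot\Zp$,
$i\ge1$, in general non-additive, with the following properties.
\begin{enumerate}[i)]
\item If $x\in K(n)^j$ and $j\not\equiv i \pmod{p^n-1}$, then $c_i(x)=0$.
\item The sum $c_{tot}=\sum_{i\ge1}c_i$ satisfies the Cartan formula
$$c_{tot}(x+y)=F(c_{tot}(x),c_{tot}(y)).$$
\item Each operation $\tilde K(n)^*\rarr CH^*\ot\Zp$ is a power series over $\Zp$ in
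the $c_i$ in exactly one way:
$$[\tilde K(n)^*,CH^*\ot\Zp]=\Zp[[c_1,c_2,\ldots]].$$
\end{enumerate}
\end{Th}

Parts i) and ii) are proved in Sections~\ref{sec_constr} and \ref{sec_modp}, and
part iii) in Section~\ref{sec_free}.

\subsection{Construction of the classes}\label{sec_constr}

\begin{Def}
Let $\phi:\tilde K(n)^*\rarr CH^m\ot A$ be an operation, $m\ge1$. It is
{\bf gradable} if $\phi[r_1,\ldots,r_l]=0$ unless all $r_j$ are congruent to $1$
modulo $q-1$.

The expansion of $m$ in base $q$ is the unique way to write $m=r_1+\ldots+r_l$, where
$r_1\le\ldots\le r_l$ are powers of $q$ and each power occurs fewer than $q$ times.
For these $r_j$ we call
$$\delta(\phi)=\phi[r_1,\ldots,r_l]\in A$$
the {\bf digit coefficient} of $\phi$.
\end{Def}

The construction rests on the following lemma, proved in the next section.

\begin{Lm}\label{key}
A gradable additive operation $\phi:\tilde K(n)^*\rarr CH^m/p$ with $\delta(\phi)=0$
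is zero.
\end{Lm}

\begin{Cr}\label{crit}
Let $\phi:\tilde K(n)^*\rarr CH^m\ot\QQ$ be a gradable operation which is a
polynomial in the $ch_i$. Suppose that $\phi(x+y)-\phi(x)-\phi(y)$ has coefficients
in $\Zp$ for all $x,y\in I$, and that $\delta(\phi)\in\Zp$. Then $\phi$ is integral.
\end{Cr}
\begin{proof}
Let $N\ge0$ be the least number for which $p^N\phi$ is integral. If $N>0$, then
$p^N\phi \bmod p$ is non-zero, gradable and additive, and its digit coefficient is
zero. This contradicts Lemma~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, i) and ii)]
We have $ch(z_1\cdots z_l)=\prod_j\exp_F t_j$, so $ch_m$ is gradable by (F1).
Moreover $\delta(ch_m)\neq0$. Otherwise, by Corollary~\ref{crit}, all rational
multiples of the non-zero operation $ch_m$ would be integral.

For rational numbers $\lambda_1,\lambda_2,\ldots$ define
$c_m:\tilde K(n)^*\rarr CH^m\ot\QQ$ as the component of degree $m$ of
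\begin{equation}\label{def_c}
c_{tot}=\exp_F\Bigl(\sum_{i\ge1}\lambda_i\,ch_i\Bigr).
\end{equation}
Then $c_m$ is $\lambda_m ch_m$ plus a polynomial in the $\lambda_i ch_i$ with $i<m$.
Since $\delta(ch_m)\ne0$, there is exactly one choice of
$\lambda_1,\lambda_2,\ldots$ for which
\begin{equation}\label{norm}
\delta(c_m)=1\quad\text{for all } m\ge1.
\end{equation}
We make this choice.

The sum $\sum\lambda_i ch_i$ is additive, so the Cartan formula holds on $I$. In the
value of this sum on $z_1\cdots z_l$, each of $t_1,\ldots,t_l$ has exponent
congruent to $1$ modulo $q-1$ in every monomial. By (F1) this remains true after
applying $\exp_F$, so $c_m$ is gradable. By the Cartan formula,
$c_m(x+y)-c_m(x)-c_m(y)$ is a polynomial over $\Zp$ in the $c_i(x)$ and $c_i(y)$ with
$i<m$. Hence (\ref{norm}) and Corollary~\ref{crit} show, by induction on $m$, that
every $c_m$ is integral.

We thus have operations $c_m:\tilde K(n)^*\rarr CH^m\ot\Zp$, and we extend them to
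$K(n)^*$ through the projection $K(n)^*\rarr\tilde K(n)^*$. For classes $x$ on $X$
and $y$ on $Y$, consider $c_{tot}(x+y)-F(c_{tot}(x),c_{tot}(y))$ on $X\times Y$. It
vanishes by part (b) of the COT, and restriction to the diagonal gives ii).

If $x\in I$ has degree $j\in\ZZ/(q-1)$, then all monomials of $x$ have total degree
congruent to $j$. By (F1) the same holds for $ch(x)$, and then for $c_{tot}(x)$. So
for $i\not\equiv j$ the composite of $c_i$ with the projector onto $K(n)^j$ vanishes
on powers of $\PP$. It is zero by part (a) of the COT, which proves i).
\end{proof}

\begin{Exl}
For $m<q$ the formula gives $c_m=ch_m$. If $\log_F x=x+x^q/p+\ldots$, then
(\ref{norm}) for $m=q$ reads $c_q(z_1)=t_1^q$, and we find
$c_q=-(p+1)\,ch_q-\frac1p\,ch_1^q$. This is the first non-additive class.
\end{Exl}

\begin{Rk}
Conditions ii) and (\ref{norm}) determine the classes on $\tilde K(n)^*$. Indeed,
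ii) makes $\log_F c_{tot}$ additive, so $c_{tot}$ has the form (\ref{def_c}) by
Corollary~\ref{add_rat}.
\end{Rk}

\subsection{Gradable additive operations modulo $p$}\label{sec_modp}

\begin{proof}[Proof of Lemma~\ref{key}]
As $\phi$ is gradable, the form $\hat\phi$ of Proposition~\ref{form} factors through
$$\bar R=R_{\Fp}/(b_r : r\not\equiv1 \bmod (q-1)).$$
We have $p^j\equiv1 \pmod{p^n-1}$ only if $n$ divides $j$. So by Lemma~\ref{gen} the
algebra $\bar R$ is generated by $b_1,b_q,b_{q^2},\ldots$

Iterating (\ref{hom}) gives $[p](b(t))=b(pt)=0$ in $\bar R[[t]]$. By (F2), the series
$[p](b(t))$ is $b(t)^q$ times a unit. Therefore
$$0=b(t)^q=\sum_r b_r^q\,t^{qr},$$
that is, $b_r^q=0$ for all $r$. So $\bar R$ is spanned by the monomials in
$b_1,b_q,b_{q^2},\ldots$ with all exponents less than $q$. Exactly one of them has
degree $m$, and the value of $\hat\phi$ on it is $\delta(\phi)=0$. Hence
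$\hat\phi=0$ and $\phi=0$.
\end{proof}

\subsection{Chern classes are free generators}\label{sec_free}

\begin{Prop}\label{indep}
The operations $c_i \bmod p$ are algebraically independent over $\Fp$.
\end{Prop}
\begin{proof}
Let $H=\Fp[u_1,u_2,\ldots]$ with $\deg u_i=i$. For an $\Fp$-algebra $S$, the series
$\gamma=\sum_{i\ge1}\gamma_is^i$ over $S$ form a group under $F$. For $f\in H$ we
write $f(\gamma)=f(\gamma_1,\gamma_2,\ldots)$. For $x\in I$ put
$\bar c(x)=\sum_i(c_i(x)\bmod p)\,s^i$, a series over $\Fp[t_1,t_2,\ldots]$. By the
Cartan formula, $\bar c(x+y)=F(\bar c(x),\bar c(y))$.

Call $f\in H$ a relation if $f(\bar c(x))=0$ for all $x\in I$. The homogeneous
components of a relation are relations. Suppose that there is a non-zero homogeneous
relation, and choose one, $f$, of least degree $d$. Clearly $d>0$.

\smallskip
{\bf Step 1.} We have $f(F(\gamma,\gamma'))=f(\gamma)+f(\gamma')$ for all $S$,
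$\gamma$, $\gamma'$.

For the generic series $u=\sum u_is^i$ and $u'=\sum u'_is^i$ write
$$f(F(u,u'))-f(u)-f(u')=\sum_\mu\mu(u)\,g_\mu(u'),$$
where $\mu$ runs over monomials. The left side is homogeneous of degree $d$ and
vanishes for $u=0$ and for $u'=0$, so the $\mu$ and $g_\mu$ which occur have degrees
less than $d$. Since $f$ is a relation,
$\sum_\mu\mu(\bar c(x))\,g_\mu(\bar c(y))=0$ for all $x,y\in I$.

Fix $y$ and a monomial in its $t$-variables, and let $\alpha_\mu\in\Fp$ be the
coefficient of this monomial in $g_\mu(\bar c(y))$. Then
$\sum\alpha_\mu\,\mu(\bar c(x))=0$ for all $x$ written in other variables, and by
renaming for all $x$. By the minimality of $d$, all $\alpha_\mu$ are zero. So each
$g_\mu$ is a relation, and by minimality again $g_\mu=0$.

\smallskip
{\bf Step 2.} The polynomial $f$ has no linear term.

Write $f=\alpha u_d+f'$, where each monomial of $f'$ is a product of at least two of
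the $u_i$, $i<d$.

If $q$ divides $d$, then Step 1 and (F2) give
$$0=p\,f(s^{d/q})=f\bigl([p](s^{d/q})\bigr)=f(as^d+\ldots)=\alpha a.$$

If $q$ does not divide $d$, then the expansion $d=r_1+\ldots+r_l$ in base $q$ has
$r_1=1$. By (\ref{div}) every $c_i(z_1\cdots z_l)$ is divisible by $t_1$, so
$f'(\bar c(z_1\cdots z_l))$ is divisible by $t_1^2$. Taking the coefficient of
$t_1^{r_1}\cdots t_l^{r_l}$ in $f(\bar c(z_1\cdots z_l))=0$, we get
$0=\alpha\,\delta(c_d)=\alpha$ by (\ref{norm}).

In both cases $\alpha=0$.

\smallskip
{\bf Step 3.} The polynomial $f$ is a $p$-th power.

Take $S=H[\varepsilon]/(\varepsilon^2)$, fix $i\ge1$, and define the series $\eta$ by
$F(u,\eta)=u+\varepsilon s^i$. Setting $\varepsilon=0$ shows that all coefficients of
$\eta$ are divisible by $\varepsilon$. So $f(\eta)=0$ by Step 2, and
$f(u+\varepsilon s^i)=f(u)$ by Step 1. This means that $\partial f/\partial u_i=0$.
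As this holds for all $i$, we have $f=h^p$ for some $h\in H$.

\smallskip
The ring $\Fp[t_1,t_2,\ldots]$ is reduced, so $h$ is a non-zero relation of degree
$d/p$. This contradicts the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, iii)]
An operation to $CH^*\ot\Zp$ is an arbitrary sequence of operations to the
$CH^m\ot\Zp$, $m\ge0$, because $CH^m(X)=0$ for $m>\dim X$. So we have to show that
the monomials of degree $m$ in the $c_i$ form a basis of
$[\tilde K(n)^*,CH^m\ot\Zp]$ over $\Zp$.

By Proposition~\ref{indep} these monomials are linearly independent modulo $p$, and
hence over $\QQ$. They are indexed by the partitions of $m$, so by
Proposition~\ref{bound} they form a basis of $[\tilde K(n)^*,CH^m\ot\QQ]$. Expand an
integral operation $\phi$ in this basis, and let $N\ge0$ be the least number for
which all coefficients of $p^N\phi$ lie in $\Zp$. If $N>0$, then $p^N\phi$ is zero
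modulo $p$ while one of its coefficients is not, contrary to
Proposition~\ref{indep}. So $N=0$, as required.
\end{proof}

\end{document}
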